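\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\im}{\operatorname{Im}}

\title[Bispectral quantum KZ equations for arbitrary $q$]
{Bispectral quantum Knizhnik-Zamolodchikov equations for arbitrary root systems and arbitrary $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<q<1$, van Meer constructed a self-dual meromorphic solution of the bispectral quantum Knizhnik-Zamolodchikov equations of any reduced irreducible root system. We construct a self-dual, Weyl group invariant meromorphic solution for every $q\in\C^\times$, including $|q|=1$ and roots of unity, and for all values of the Hecke algebra parameters. It yields joint eigenfunctions of the hyperbolic Macdonald-Ruijsenaars operators of every such root system. We locate their poles and determine their asymptotics.
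\end{abstract}

\maketitle

\section{Introduction}

The bispectral quantum Knizhnik-Zamolodchikov (BqKZ) equations are a holonomic system of $q$-difference equations in two torus variables $(t,\gamma)\in T\times T$. They are due to van Meer and Stokman \cite{MS} for $\mathrm{GL}_N$ and to van Meer \cite{vM} for a reduced irreducible root system $R$. The main theorem of \cite{vM} provides, for $0<q<1$, a self-dual meromorphic solution $\Phi$. A linear functional $\chi_+$ turns $\Phi$ into the Harish-Chandra series solution of Macdonald's difference equations. Stokman later proved the $c$-function expansion of Cherednik's basic hypergeometric function in these series \cite{S2}, treated the remaining affine root systems, and computed the connection coefficients \cite{S3}. These constructions all assume $0<q<1$. The correspondence given by $\chi_+$ is available for every $q$ \cite{S1}, but it does not produce solutions.

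Here we remove the restriction on $q$. The essential case is $|q|=1$, where Macdonald's operators become the Hamiltonians of the hyperbolic relativistic Calogero-Moser system. For general Hecke algebra parameters, the solutions known in this regime come from integral formulas in rank one or in type $A$. Jimbo and Miwa \cite{JM} solved the quantum KZ equations for $\mathfrak{sl}_2$. Eigenfunctions were constructed by Ruijsenaars \cite{R} in rank one and by Halln\"as and Ruijsenaars \cite{HR} in type $A$, where duality in all ranks was proved by Belousov, Derkachov, Kharchev and Khoroshkin \cite{BDKK}. Chalykh's Baker-Akhiezer functions \cite{Cha} exist for all root systems, but only for a discrete set of parameters. The recent multivariate functions of Groenevelt and Ledoux \cite{GL} solve a different system, without Weyl group symmetry. To our knowledge, no construction was available for general root systems and general parameters.

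We now describe the result. For $|q|=1$ there is no nonzero meromorphic solution on $T\times T$ at all (Proposition \ref{nogo}). We therefore pass to logarithmic coordinates $(x,y)$ and write $q=e^{2\pi i\tau}$ with
\[
\tau\in\C':=\C\setminus(-\infty,0].
\]
Let $\psi$ be the monic Harish-Chandra series of $R$ in base $e^{2\pi i\tau}$, and $\widetilde\psi$ that of $R^\vee$ in base $e^{2\pi i/\tau}$. For $\tau\notin\R$ consider the sum over the Weyl group
\begin{equation}\label{Edef}
E(x,y)=\sum_{w\in W_0}\mathbf c(wy)\,e^{2\pi i\la wy+\rho,x\ra/\tau}\,
\psi(x,wy)\,\widetilde\psi(x,wy),
\end{equation}
where $\mathbf c$ is the product \eqref{cfun} of double sine functions and $\rho$ is a weighted half sum of positive roots. The coefficients of $\psi$ and $\widetilde\psi$ have poles at rational $\tau$. Nevertheless we prove that $E$, multiplied by explicit double gamma factors, extends holomorphically to all $x$, $y$, all Hecke algebra parameters and all $\tau\in\C'$. The extension is self-dual and $W_0\times W_0$-invariant. It is an eigenfunction of the Macdonald operators of both $R$ and $R^\vee$, and for $\tau>0$ it has plane wave asymptotics with coefficients $\mathbf c(wy)$ (Theorem \ref{main}). It is the image under $\chi_+$ of a unique self-dual, Weyl group invariant solution of BqKZ (Theorem \ref{mainKZ}).

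The shape of \eqref{Edef} is not new. It combines Heckman and Opdam's definition of their hypergeometric function with Faddeev's modular double \cite{F}. Expansions of this kind were obtained from integrals in rank one \cite{BRS,DKKSS} and, in the physics literature, in type $A$ \cite{BKK}. Continuation of bilinear expressions in $q$-series to the cut plane is also the theme of \cite{GW}, where it is deduced from integral representations. Our contribution is a proof of the continuation that needs no integral representation.

The proof runs as follows. In Section \ref{secHC} we estimate the Harish-Chandra series as $\tau$ approaches the real axis. In Section \ref{secE} we derive the symmetries of $E$ for $\tau\notin\R$ from Stokman's connection formula. In Section \ref{secroot} we show that at rational $\tau$ certain Macdonald operators of $R$ and of $R^\vee$ coincide. This forces the poles at rational $\tau$ to cancel in \eqref{Edef}. In Section \ref{seccont} we truncate the series in a way that respects all cancellations, and show that the truncations form a normal family. Section \ref{secKZ} returns to BqKZ.

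\subsection*{Conventions}\hspace{1cm}\\
{\bf --} $\e(z)=e^{2\pi iz}$ and $(z;q)_\infty=\prod_{n\geq0}(1-q^nz)$.\\
{\bf --} In estimates, $c$ and $C$ are positive constants which may change from line to line.

\section{Notations}

\subsection{Root data and modular duality}
Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, with rational squared root lengths. We extend $\la\,,\ra$ bilinearly to $V_\C$. The symbols $R_+$, $W_0$, $w_0$, $Q$, $Q^\vee$, $P$, $P^\vee$ have their usual meaning. We write $Q_+,Q_+^\vee$ for the semigroups spanned by the positive (co)roots, $P_+,P_+^\vee$ for the dominant (co)weights, $\phi$ for the highest root, and $d=\#W_0$. Fix a linear form $h$ on $V$ with positive integer values on $R_+\cup R_+^\vee$.

Let $\mathcal G$ be the space of $W_0$-invariant functions $g\colon R\to\C$. For $x\in V_\C$, $\alpha\in R$ and $\lambda\in V$ put
\begin{gather*}
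x_\alpha=\la\alpha^\vee,x\ra,\qquad \tau_\alpha=2\tau/\|\alpha\|^2,\qquad
q_\alpha=\e(\tau_\alpha),\qquad k_\alpha=\e(-g_\alpha/2),\\
\rho=\frac12\sum_{\alpha\in R_+}g_\alpha\alpha,\qquad
m_\lambda(x)=\sum_{\mu\in W_0\lambda}\e(\la\mu,x\ra).
\end{gather*}
Note that $\tau\alpha^\vee=\tau_\alpha\alpha$. The torus of \cite{vM} is $T=V_\C/Q$, with $t^\lambda=\e(\la\lambda,x\ra)$ and $\gamma^\lambda=\e(\la\lambda,y\ra)$ for $\lambda\in P^\vee$. The normalization $\|\phi\|^2=2$ used there amounts to a rescaling of $\tau$.

\emph{Modular duality} is the involution
\[
(R,g,\tau,x,y)\longmapsto(R^\vee,\widetilde g,1/\tau,x/\tau,y/\tau),
\qquad \widetilde g_{\alpha^\vee}=g_\alpha/\tau_\alpha.
\]
It sends $x_\alpha$, $\tau_\alpha$, $\rho$ to $x_\alpha/\tau_\alpha$, $1/\tau_\alpha$, $\rho/\tau$, and it fixes $\e(\la y+\rho,x\ra/\tau)$. A tilde indicates an object built from the dual data and expressed in the original variables.

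\subsection{The BqKZ equations}
The group $W=W_0\ltimes P^\vee$ acts on $V_\C$, with $\lambda\in P^\vee$ acting by $x\mapsto x+\tau\lambda$. For an affine root $a=(\alpha,j)\in R\times\Z$ put
\[
c_a(x)=\frac{\sin\pi(x_\alpha+j\tau_\alpha+g_\alpha)}{\sin\pi(x_\alpha+j\tau_\alpha)}.
\]
Let $a_0=(-\phi,1),a_1,\dots,a_N$ be the simple affine roots, $s_i$ and $k_i$ the corresponding reflections and parameters, and $\Omega\subset W$ the subgroup of elements of length zero. The extended affine Hecke algebra $H(k)$ has a basis $\{T_w\}_{w\in W}$, and $T_i=T_{s_i}$ satisfies $(T_i-k_i)(T_i+k_i^{-1})=0$. It contains the finite Hecke algebra $H_0$ and the commuting elements $Y^\lambda$ ($\lambda\in P^\vee$). Let $\eta$ be its representation on $H_0$ induced from $Y^\lambda\mapsto\e(\la\lambda,y\ra)$. Let $\chi_+\colon H_0\to\C$ be the character $T_i\mapsto k_i$.

The group $\mathbb W=\Z_2\ltimes(W\times W)$ is generated by $W=W\times\{1\}$ and the flip $\iota$. It acts on $V_\C^2$ by $w(x,y)=(wx,y)$ and $\iota(x,y)=(-y,-x)$. By \cite[\S3.2, \S4.2]{vM} it acts on $H_0$-valued meromorphic functions by
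\[
(\mathrm w\cdot F)(x,y)=C_{\mathrm w}(x,y)F(\mathrm w^{-1}(x,y)),
\]
where the cocycle is determined by
\begin{equation}\label{cocycle}
C_{s_i}=1+c_{-a_i}(x)^{-1}(\eta(T_i)-k_i),\qquad C_\omega=\eta(\omega),\qquad
C_\iota T_w=T_{w^{-1}}
\end{equation}
for $\omega\in\Omega$ and $w\in W_0$. The cocycle relations are proved there for $\tau\in i\R_{>0}$, and they persist for all $\tau$ by analytic continuation. BqKZ expresses invariance under $P^\vee\times P^\vee$:
\begin{equation}\label{BqKZ}
C_{(\lambda,\mu)}(x,y)F(x-\tau\lambda,y+\tau\mu)=F(x,y),\qquad\lambda,\mu\in P^\vee.
\end{equation}
A solution is \emph{self-dual} if $\iota\cdot F=F$. The solutions form a vector space over the field $\mathbb F$ of $\tau P^\vee\times\tau P^\vee$-periodic meromorphic functions on $V_\C^2$.

\subsection{Macdonald operators}
Cherednik's basic representation $Z\mapsto\widehat Z$ of $H(k^{-1})$ on functions of $x$ is given by
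\[
\widehat T_i=k_i^{-1}+c_{a_i}(s_i-1),\qquad
\widehat T_i^{-1}=k_i+c_{a_i}(s_i-1),\qquad\widehat\omega=\omega.
\]
Write $\mathsf T^vf(x)=f(x+v)$. For $\lambda\in P_+^\vee$, the operator $\sum_{\mu\in W_0\lambda}\widehat Y^{-\mu}$ acts on $W_0$-invariant functions as a difference operator
\[
L_\lambda=\sum_\nu a_{\lambda,\nu}(x)\,\mathsf T^{\tau\nu}.
\]
We use the following standard facts, see \cite[Ch. 4]{M} and \cite{LS}. The sum runs over the points of $\lambda+Q^\vee$ in the convex hull of $W_0\lambda$. The coefficients lie in the ring $\mathcal R$ generated by the $k_\alpha^{\pm1}$ and the $c_a$. The $L_\lambda$ commute, are $W_0$-invariant, and preserve the span of the $m_\mu$ ($\mu\in P^\vee$). As $\im x_\alpha\to+\infty$ for all $\alpha\in R_+$,
\begin{equation}\label{const}
L_\lambda\longrightarrow\sum_{\nu\in W_0\lambda}\e(-\la\nu,\rho\ra)\,\mathsf T^{\tau\nu}.
\end{equation}
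Finally, with $A_\nu=\prod_{\alpha\in R}\prod_{0\leq j<\la\nu,\alpha\ra}c_{(\alpha,j)}$,
\begin{equation}\label{quasi}
L_{\phi^\vee}=\sum_{\nu\in W_0\phi^\vee}A_\nu(x)(\mathsf T^{\tau\nu}-1)+m_{\phi^\vee}(\rho).
\end{equation}
The coefficients of $L_\lambda$ are $P$-periodic. The dual operators $\widetilde L_\mu$ ($\mu\in P_+$) involve shifts by $P$ and have $\tau P^\vee$-periodic coefficients.

The next lemma is a form of the vanishing and residue conditions of Ginzburg, Kapranov and Vasserot \cite{GKV}.

\begin{lem}\label{GKV}
{\bf(i)} If $\nu$ is dominant, then $a_{\lambda,\nu}\in A_\nu\mathcal R$.\\
{\bf(ii)} Let $\tau\notin\R$, $\alpha\in R$, $j,l\in\Z$ and $\nu'=s_\alpha\nu+j\alpha^\vee$. Along the hyperplane $x_\alpha+j\tau_\alpha=l$, the function $a_{\lambda,\nu}$ has at most a simple pole, and $a_{\lambda,\nu}+a_{\lambda,\nu'}$ has no pole.
\end{lem}
\begin{proof}
(i) Expand a product of the operators $\widehat T_i^{\pm1}$ and $\omega$ as a sum over galleries starting in the fundamental alcove. Crossing the wall of $a$ from its positive to its negative side contributes the factor $c_a$. A gallery contributing to $a_{\lambda,\nu}$ ends in an alcove with vertex $-\nu$. It therefore makes such a crossing for each $a=(\alpha,j)$ with $0\leq j<\la\nu,\alpha\ra$.

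(ii) Let $x^0$ be a generic point of the hyperplane. Then $s_\alpha(x^0+\tau\nu')\equiv x^0+\tau\nu$ modulo $Q$. No point $x^0+\tau\nu''$ with $\nu''\neq\nu,\nu'$ lies in the same $W_0\ltimes Q$-orbit. Take $f$ in the span of the $m_\mu$, vanishing to high order at those other points which occur in $L_\lambda$, and put $F(z)=f(x^0+\tau\nu+z\alpha)$. Since $L_\lambda f$ is entire,
\[
a_{\lambda,\nu}(x^0+z\alpha)F(z)+a_{\lambda,\nu'}(x^0+z\alpha)F(-z)
\]
is regular at $z=0$. We can arrange that $F(z)=1$ to high order. If $\nu\neq\nu'$, then $x^0+\tau\nu$ has trivial stabilizer in $W_0\ltimes Q$, so we can also arrange that $F(z)=z$ to high order. These two choices give the claim.
\end{proof}

\subsection{Two lemmas from complex analysis}
Both lemmas are classical. The first is a Hartogs type theorem, and the second is an easy case of Levinson's $\log\log$ theorem.

\begin{lem}\label{cross}
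Let $U\subset\C^n$ and $G\subset\C^m$ be domains, and let $B\subset G$ be non-pluripolar. Suppose that $f$ is holomorphic on $U\times G$ and that $f(\cdot,b)$ extends to an entire function for each $b\in B$. Then $f$ extends holomorphically to $\C^n\times G$.
\end{lem}
\begin{proof}
Expand $f=\sum_If_I(b)(z-z_0)^I$ at $z_0\in U$. The plurisubharmonic functions $|I|^{-1}\log|f_I|$ are locally uniformly bounded above and tend to $-\infty$ on $B$. Their upper limit agrees with its upper semicontinuous regularization outside a pluripolar set \cite{BT}, so it is identically $-\infty$. By Hartogs' lemma the convergence to $-\infty$ is locally uniform on $G$.
\end{proof}

\begin{lem}\label{Lev}
Let $f$ be holomorphic near the disc $|z|\leq r$, with $\log|f(z)|\leq C/|\im z|$ there. Then on $|z|\leq r/4$, $|f|$ is bounded by a constant depending only on $C$ and $r$.
\end{lem}
\begin{proof}
Consider the rhombus with angles $\pi/3$ at the vertices $\pm r$. On it we have $\operatorname{Re}\,(r\pm z)^{-2}\geq\frac12|r\pm z|^{-2}$. Put $f_1(z)=f(z)\exp(-(r+z)^{-2}-(r-z)^{-2})$. At a boundary point at distance $s$ from $\{\pm r\}$ we have $|\im z|=s/2$, hence $\log|f_1|\leq2C/s-1/(2s^2)\leq2C^2$. Now apply the maximum principle to $f_1$.
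\end{proof}

\section{Harish-Chandra series}\label{secHC}

In this section we bound the Harish-Chandra series on a domain that does not shrink as $|q|\to1$. We then extend results of \cite{vM,S3} to complex parameters.

\subsection{An estimate for the coefficients}
Expand
\[
a_{\lambda,\mu}(x)=\sum_{\beta\in Q^\vee_+}a_{\lambda,\mu,\beta}\,\e(\la\beta,x\ra).
\]
The $a_{\lambda,\mu,\beta}$ are entire in $(g,\tau)$, and bounded by $C^{1+h(\beta)}$ on compact sets. Since the $L_\lambda$ commute, there is a unique formal series
\[
\psi(x,y)=\sum_{\nu\in Q_+^\vee}\Gamma_\nu(y)\,\e(\la\nu,x\ra),\qquad\Gamma_0=1,
\]
with coefficients meromorphic in $(y,g,\tau)$, such that $\e(\la y+\rho,x\ra/\tau)\psi$ is an eigenfunction of each $L_\lambda$ with eigenvalue $m_\lambda(y)$ (cf. \cite{LS}). By \eqref{const}, with $\xi=y+\tau\nu$,
\begin{equation}\label{rec}
\bigl(m_\lambda(y)-m_\lambda(\xi)\bigr)\Gamma_\nu
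=\sum_{\beta\neq0}\sum_\mu a_{\lambda,\mu,\beta}\,\e(\la\mu,\xi+\rho-\tau\beta\ra)\,\Gamma_{\nu-\beta}.
\end{equation}
Any single $\lambda\neq0$ determines $\psi$. The evident symmetries of \eqref{quasi} therefore give
\begin{equation}\label{psisym}
\psi(x,y;g,\tau)=\psi(x,-y;-g,-\tau)=\psi(-w_0x,-w_0y;g,\tau).
\end{equation}
For $\tau\notin\R$ define
\[
\Theta(y,\tau)=\sum_{w\in W_0}\sum_{n\geq1}\log^+\frac1{|n\im\tau+\im h(y-wy)|}\in[0,\infty].
\]

\begin{lem}\label{est}
{\bf(i)} Let $(g,\tau)$ range over a bounded set, with $\tau\notin\R$. There is a constant $C_0$ such that, wherever $\Theta(y,\tau)<\infty$, all $\Gamma_\nu$ are holomorphic and
\[
|\Gamma_\nu(y)|\leq C_0^{h(\nu)}e^{d\,\Theta(y,\tau)}.
\]
{\bf(ii)} The mean of $\Theta(\cdot,\tau)$ over a ball in $V_\C$ is at most $C/|\im\tau|$. Here $C$ is uniform for balls in a bounded set with radii bounded below.
\end{lem}
\begin{proof}
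(i) Put $\delta_n=\min\{1,\min_w|n\im\tau+\im h(y-wy)|\}$, so that $\prod_{n\geq1}\delta_n^{-1}\leq e^\Theta$. For $\xi\in V_\C$ let $\xi^+$ be the dominant conjugate of $-\im\xi$, and put
\[
r_\lambda(\xi)=\max_{\mu\in W_0\lambda}|\e(\la\mu,\xi\ra)|=e^{2\pi\la\lambda,\xi^+\ra}.
\]
Let $\xi=y+\tau\nu$ and $n=h(\nu)\geq1$. Then $\|\xi^+-y^+\|\geq c\delta_n$. Hence there is a fundamental coweight $\varpi$ with $|\log r_\varpi(\xi)-\log r_\varpi(y)|\geq c\delta_n$. Let $r$ be the larger of $r_\varpi(\xi)$ and $r_\varpi(y)$. The polynomials
\[
\prod_{\mu\in W_0\varpi}\bigl(z-r^{-1}\e(\la\mu,\xi\ra)\bigr),\qquad
\prod_{\mu\in W_0\varpi}\bigl(z-r^{-1}\e(\la\mu,y\ra)\bigr)
\]
have all their zeros in the closed unit disc. One of them has a zero on the unit circle, at which the other has modulus at least $c\delta_n^d$. By Newton's identities, for some $1\leq j\leq d$ the $j$th power sums of their zeros differ by at least $c\delta_n^d$. For $\lambda=j\varpi$ this gives
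\[
|m_\lambda(y)-m_\lambda(\xi)|\geq c\,\delta_n^d\,r_\lambda(\xi).
\]
Use this $\lambda$, which belongs to a fixed finite set, in \eqref{rec}. All $\mu$ occurring there satisfy $|\e(\la\mu,\xi\ra)|\leq r_\lambda(\xi)$, so
\[
|\Gamma_\nu|\leq\delta_n^{-d}\sum_{\beta\neq0}C^{h(\beta)}|\Gamma_{\nu-\beta}|.
\]
Choose $C_0$ with $\sum_{\beta\neq0}(C/C_0)^{h(\beta)}\leq1$. Induction on $h(\nu)$ shows that $\Gamma_\nu$ is holomorphic at the given point and that $|\Gamma_\nu|\leq C_0^{h(\nu)}\prod_{n\leq h(\nu)}\delta_n^{-d}$.

(ii) The terms with $w=1$ add up to at most $|\im\tau|^{-1}\int_0^1\log(1/s)\,ds=|\im\tau|^{-1}$. For $w\neq1$ the real linear form $y\mapsto\im h(y-wy)$ is nonzero, so each term has mean at most $C$. Only the terms with $n\leq C/|\im\tau|$ can be nonzero on the ball.
\end{proof}

\subsection{Duality and connection coefficients}
Let $\im\tau>0$. Define
\begin{gather*}
\mathcal N(y)=\prod_{\alpha\in R_+}(q_\alpha\e(y_\alpha-g_\alpha);q_\alpha)_\infty,\qquad
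K(y)=\mathcal N(y)^{-1}\prod_{\alpha\in R_+}(q_\alpha\e(y_\alpha);q_\alpha)_\infty,\\
\Psi(x,y)=K(y)\psi(x,y),\qquad
\varphi(x,y)=\e(\la x+\rho,y+\rho\ra/\tau)\Psi(x,y).
\end{gather*}
We also need the odd theta function
\[
[u]=[u]_\alpha=\e(-u/2)(\e(u);q_\alpha)_\infty(q_\alpha\e(-u);q_\alpha)_\infty.
\]
Call $(g,\tau)$ \emph{imaginary} if $\tau\in i\R_{>0}$ and all $g_\alpha\in i\R$. The imaginary parameters form an open subset of a maximal totally real subspace. They are therefore locally non-pluripolar, and a set of uniqueness for holomorphic functions.

\begin{prop}\label{HC}
{\bf(i)} $\mathcal N(x)\mathcal N(y)\Psi(x,y)$ extends holomorphically to $V_\C^2\times\mathcal G\times\{\im\tau>0\}$, and $\Psi(x,y)=\Psi(y,x)$.\\
{\bf(ii)} Let $\alpha$ be a simple root, $u=x_\alpha$ and $v=y_\alpha$. Then
\[
\Psi(s_\alpha x,y)=A(u,v)\Psi(x,y)+B(u,v)\Psi(x,s_\alpha y),
\]
where
\[
A(u,v)=\frac{[g_\alpha][v-u]}{[v][g_\alpha+u]},\qquad
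B(u,v)=\frac{[g_\alpha+v][u]}{[v][g_\alpha+u]}.
\]
Rewritten in terms of $\varphi$, this relation has coefficients in $\mathbb F$.\\
{\bf(iii)} For imaginary parameters, the functions $\varphi(x,wy)$ $(w\in W_0)$ are linearly independent over $\mathbb F$, and van Meer's solution satisfies $\chi_+\Phi\in\mathbb F^\times\varphi(w_0x,y)$.
\end{prop}
\begin{proof}
For imaginary parameters everything is known. In \cite[Prop. 5.2, \S7.1]{vM} one has $\chi_+\Phi=G\Psi^+$. Here $G$ lies in $\mathbb F^\times\e(\la w_0x+\rho,y+\rho\ra/\tau)$, and $\Psi^+$ is a nonzero constant multiple of $\Psi(w_0x,y)$ by \cite[Thm. 7.2]{vM}. The other assertions are Theorems 1.1, 1.3, 1.5, 1.6 and Proposition 1.7 of \cite{S3}. One takes there the twisted datum with root system $R^\vee$, both lattices equal to $P^\vee$, and $\kappa_{\alpha^\vee}=g_\alpha/2\tau$. The function $\Phi(z,\xi)$ of \cite{S3} is then $\varphi(\tau w_0z,-\tau\xi)$. The denominators in \cite{S3} contain extra factors $(-q_\alpha\e(x_\alpha);q_\alpha)_\infty$, and likewise in $y$. By \cite[Prop. 5.7]{vM} these give no poles.

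Now let $(g,\tau)$ range over a relatively compact domain in $\mathcal G\times\{\im\tau>0\}$ that contains imaginary parameters. If $\im y$ is dominant, then $\im h(y-wy)\geq0$, and so $\Theta\leq d/\im\tau$. By Lemma \ref{est}, $\psi$ is jointly holomorphic for $\im y$ strictly dominant and all $\im x_\alpha$ ($\alpha\in R_+$) large. Lemma \ref{cross} gives the extension in (i). The identities follow by analytic continuation.
\end{proof}

\begin{rema}\label{Gpoles}
Taking Fourier coefficients in $x$ in (i), we see that the functions $\Gamma_\nu(y)\prod_{\alpha\in R_+}(q_\alpha\e(y_\alpha);q_\alpha)_\infty$ are holomorphic, and locally uniformly bounded by $C^{1+h(\nu)}$. By \eqref{psisym} there is a similar statement for $\im\tau<0$. In particular, for $\tau\notin\R$ the poles of $\Gamma_\nu$ and $\widetilde\Gamma_\mu$ are simple and lie on the hyperplanes $y_\alpha\in\Z+\Z\tau_\alpha$.
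\end{rema}

\section{The symmetric eigenfunction for $|q|\neq1$}\label{secE}

Let $\mathsf G(z|\sigma)$ be the reciprocal of Barnes' double gamma function with periods $1$ and $\sigma$. It is holomorphic on $\C\times\C'$. Its zero divisor is the sum of the hyperplanes $z=-m-n\sigma$ ($m,n\in\Z_{\geq0}$). The double sine function $S(z|\sigma)=\mathsf G(z|\sigma)/\mathsf G(1+\sigma-z|\sigma)$ satisfies $S(z|\sigma)=S(z/\sigma|1/\sigma)$. For $\im\sigma>0$ it is given by Shintani's formula \cite{Sh},
\begin{equation}\label{Shin}
S(z|\sigma)=\e\Bigl(\frac{z^2-(1+\sigma)z}{4\sigma}+\frac{\sigma^2+3\sigma+1}{24\sigma}\Bigr)
\frac{(\e(z);\e(\sigma))_\infty}{(\e((z-1)/\sigma);\e(-1/\sigma))_\infty}.
\end{equation}
Put
\begin{equation}\label{cfun}
\mathbf c(y)=\prod_{\alpha\in R_+}\frac{S(g_\alpha-y_\alpha|\tau_\alpha)}{S(-y_\alpha|\tau_\alpha)},\qquad
\Delta(y)=\prod_{\alpha\in R}\mathsf G(y_\alpha-g_\alpha+1+\tau_\alpha|\tau_\alpha).
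\end{equation}
The poles of $\Delta(y)\mathbf c(wy)$ are simple. They lie on the hyperplanes $y_\alpha=m+n\tau_\alpha$ with $\alpha\in R$ and $m,n\geq0$, and this family is locally finite in $V_\C\times\C'$.

\begin{defi}
For $\tau\notin\R$, let $E(x,y)$ be the meromorphic function \eqref{Edef}.
\end{defi}

\begin{prop}\label{Eprop}
The function $\Delta(x)\Delta(y)E(x,y)$ is holomorphic on $V_\C^2\times\mathcal G\times(\C\setminus\R)$. For $w,w'\in W_0$, $\lambda\in P_+^\vee$ and $\mu\in P_+$ we have
\begin{gather}
E(x,y)=E(wx,w'y)=E(y,x)=E(-x,-y)=\widetilde E(x,y),\label{sym}\\
L_\lambda E=m_\lambda(y)E,\qquad\widetilde L_\mu E=m_\mu(y/\tau)E.\label{eig}
\end{gather}
\end{prop}
\begin{proof}
Equations \eqref{eig} hold because $\widetilde\psi$ is $\tau P^\vee$-periodic and $\psi$ is $P$-periodic in $x$. The identity $E=\widetilde E$ and the $W_0$-invariance in $y$ are clear, and $E(-w_0x,-w_0y)=E(x,y)$ by \eqref{psisym}. By modular duality we may assume that $\im\tau>0$.

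Let $\Psi'$ be the function $\Psi$ for the data $(R^\vee,-\widetilde g,-1/\tau)$. Put
\[
\Xi(x,y)=\e\Bigl(\frac{\la x,y\ra+\la\rho,x-y\ra}{\tau}\Bigr)\Psi'\Bigl(\frac x\tau,-\frac y\tau\Bigr),\qquad
\mathfrak c(y)=\prod_{\alpha\in R_+}\frac{[y_\alpha-g_\alpha]_\alpha}{[y_\alpha]_\alpha}.
\]
With $q'_\alpha=\e(-1/\tau_\alpha)$, the definitions and \eqref{psisym} give
\begin{align*}
\Psi'(x/\tau,-y/\tau)&=\widetilde\psi(x,y)\prod_{\alpha\in R_+}
\frac{(q'_\alpha\e(-y_\alpha/\tau_\alpha);q'_\alpha)_\infty}{(q'_\alpha\e((g_\alpha-y_\alpha)/\tau_\alpha);q'_\alpha)_\infty},\\
\mathfrak c(y)K(y)&=\prod_{\alpha\in R_+}k_\alpha
\frac{(\e(g_\alpha-y_\alpha);q_\alpha)_\infty}{(\e(-y_\alpha);q_\alpha)_\infty}.
\end{align*}
By \eqref{Shin}, $E$ therefore equals
\[
E'(x,y)=\sum_{w\in W_0}\mathfrak c(wy)\Psi(x,wy)\Xi(x,wy)
\]
up to a nowhere vanishing holomorphic function of $(g,\tau)$.

\emph{Invariance in $x$.} Let $\alpha,u,v$ be as in Proposition \ref{HC}(ii), and write $g=g_\alpha=\rho_\alpha$ and $\sigma=\tau_\alpha$. By Jacobi's imaginary transformation, the odd theta function of modulus $-1/\sigma$ at $z/\sigma$ is a constant multiple of $\e(z^2/2\sigma)[z]$. Hence the two connection coefficients of $\Psi'(x/\tau,-y/\tau)$ are $\e(u(v+g)/\sigma)A(-u,v)$ and $\e(g(u+v)/\sigma)B(-u,v)$. The exponential factor of $\Xi$ is multiplied by $\e(-u(v+g)/\sigma)$ under $x\mapsto s_\alpha x$, and by $\e(-v(u-g)/\sigma)$ under $y\mapsto s_\alpha y$. Thus
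\[
\Xi(s_\alpha x,y)=A(-u,v)\Xi(x,y)+B(-u,v)\Xi(x,s_\alpha y).
\]
Moreover $\mathfrak c(s_\alpha y)/\mathfrak c(y)=[v+g]/[v-g]$. So the sum of the terms $w=1$ and $w=s_\alpha$ of $E'$ is $s_\alpha$-invariant in $x$, provided that
\begin{align*}
[v-g]A(u,v)B(-u,v)+[v+g]B(u,-v)A(-u,-v)&=0,\\
[v-g]A(u,v)A(-u,v)+[v+g]B(u,-v)B(-u,-v)&=[v-g]
\end{align*}
for all $u,v$. The first identity holds because $[\,\cdot\,]$ is odd. The second is the Weierstrass addition formula
\[
[g]^2[v+u][v-u]+[u]^2[g+v][g-v]=[v]^2[g+u][g-u].
\]
Replacing $y$ by $wy$ handles the other cosets $\{w,s_\alpha w\}$. Hence $E$ is $W_0$-invariant in $x$, and consequently $E(-x,-y)=E(x,y)$.

\emph{Duality.} It suffices to treat imaginary parameters. The quotient $\mathfrak c(y)\Psi\Xi/\varphi$ is a constant multiple of $\mathfrak c(y)\e(-2\la\rho,y\ra/\tau)\Psi'(x/\tau,-y/\tau)$, and this lies in $\mathbb F$. In
\[
E'(y,x)=\sum_{w\in W_0}\mathfrak c(wx)\,\Xi(y,wx)\,\Psi(wx,y)
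\]
we expand $\Psi(wx,y)$ by applying Proposition \ref{HC}(ii) along a reduced expression of $w$. We obtain
\[
E'(x,y)-E'(y,x)=\sum_{w\in W_0}f_w\,\varphi(x,wy),\qquad f_w\in\mathbb F.
\]
The expansion of $\Psi(wx,y)$ contains $\Psi(x,w_0y)$ only for $w=w_0$. The coefficient is then the product of the factors $B$, namely
\[
\prod_{\alpha\in R_+}\frac{[g_\alpha+y_\alpha]_\alpha[x_\alpha]_\alpha}{[y_\alpha]_\alpha[g_\alpha+x_\alpha]_\alpha}
=\frac{\mathfrak c(w_0y)}{\mathfrak c(w_0x)}.
\]
The duality of $\Psi'$ and \eqref{psisym} give $\Xi(y,w_0x)=\Xi(x,w_0y)$. Hence $f_{w_0}=0$. Both $E'(x,y)$ and $E'(y,x)$ are $W_0$-invariant in $y$, so $f_w(x,y)=f_1(x,wy)$ by Proposition \ref{HC}(iii). Therefore all $f_w$ vanish.

\emph{Singularities.} By Proposition \ref{HC}(i), each polar hypersurface of $E'$ is a hyperplane whose equation involves exactly one of $x$ and $y$. Those involving $x$ are simple poles $x_\beta=g_\beta-m-n\tau_\beta$ with $m,n\in\Z$. For $\beta\in R_+$ they come from $\Psi$, and $n\geq1$. For $\beta\in-R_+$ they come from $\Xi$, and $m\geq1$. Since $E$ is $s_\beta$-invariant in $x$, only the case $m,n\geq1$ can occur. These poles are cancelled by $\Delta(x)$. By duality, the poles in $y$ are cancelled by $\Delta(y)$.
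\end{proof}

\section{Macdonald operators at roots of unity}\label{secroot}

The following identity is the algebraic reason why $E$ can be continued. In type $A$, a Frobenius identity of this kind for power sums of the Ruijsenaars Hamiltonians was recently proved by Koroteev \cite{Ko}, continuing work of Etingof-Varchenko and Koroteev-Smirnov.

\begin{prop}\label{Frob}
Let $\tau_0\in\Q_{>0}$, and let $\lambda\in Q^\vee$ be dominant with $\tau_0\lambda\in Q$. Then $L_\lambda=\widetilde L_{\tau_0\lambda}$ at $\tau=\tau_0$.
\end{prop}
\begin{proof}
Put $\Lambda=Q\cap\tau_0Q^\vee$, and write $2\tau_0/\|\alpha\|^2=p_\alpha/n_\alpha$ in lowest terms. Then $\Lambda\cap\R\alpha=\Z p_\alpha\alpha$, and $\kappa_\alpha\in p_\alpha\Z$ for $\kappa\in\Lambda$. We may assume that $g$ is generic.

\emph{Step 1: shifts and periods.} The double affine Hecke algebra is generated by $H(k^{-1})$ and elements $X^\mu$ ($\mu\in P^\vee$), which act as multiplication by $\e(\la\mu,x\ra)$. It is defined by generators and relations for all values of the parameters, and it has Cherednik's anti-involution $X^\mu\leftrightarrow Y^{-\mu}$ \cite[Ch. 3]{C}. At $\tau_0$ the function $m_\lambda$ is $W$-invariant, so $\sum_{\mu\in W_0\lambda}X^\mu$ is central. Hence $Z=\sum_{\mu\in W_0\lambda}Y^{-\mu}$ is central as well.

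Since $\widehat Z$ commutes with all $X^\mu$, it involves only elements of $W$ acting trivially on $V_\C/Q$. Thus $\widehat Z=L_\lambda$, with shifts in $\Lambda$. It commutes with the $c_a$, the $\widehat T_i$ and $\Omega$, hence with $W$. Its coefficients are therefore $(P+\tau_0P^\vee)$-periodic. The same argument applies to $\widetilde L_{\tau_0\lambda}$. So at $\tau_0$
\[
L_\lambda-\widetilde L_{\tau_0\lambda}=\sum_{\kappa\in\Lambda}b_\kappa(x)\mathsf T^\kappa
\]
with $(P+\tau_0P^\vee)$-periodic $b_\kappa$. The poles of $b_\kappa$ lie on the hyperplanes $n_\alpha x_\alpha\in\Z$, which are translates of $x_\alpha=0$ by periods. By \eqref{const} and $W_0$-invariance, $b_\kappa\to0$ as $\im x\to\infty$ along any regular ray.

\emph{Step 2: pole orders.} Fix $\alpha$ and a line $\mathcal L\subset V$ parallel to $\alpha$. We claim that for each integer $l\geq0$,
\begin{equation}\label{moment}
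x_\alpha^l\sum_{\kappa\in\mathcal L\cap\Lambda}\kappa_\alpha^l\,b_\kappa(x)\quad\text{has no pole along }x_\alpha=0.
\end{equation}
To see this, let $\tau$ vary near $\tau_0$, and let $x$ vary near a generic point of $x_\alpha=0$. Put $\epsilon=n_\alpha\tau_\alpha-p_\alpha$. The only poles of the $a_{\lambda,\nu}$ in this neighborhood lie on the hyperplanes $x_\alpha+j\epsilon=0$ ($j\in\Z$). On such a hyperplane, Lemma \ref{GKV}(ii) pairs $\nu$ with $\nu'=s_\alpha\nu+jn_\alpha\alpha^\vee$. Put $z_\nu=\la\nu,\alpha\ra/n_\alpha$, so that $z_\nu+z_{\nu'}=2j$. On the hyperplane, $z_\nu(2x_\alpha+\epsilon z_\nu)$ equals $-\epsilon z_\nu z_{\nu'}$, which is symmetric in $\nu$ and $\nu'$. Hence
\[
\sum_{\nu:\ \tau_0\nu\in\mathcal L}\bigl(z_\nu(2x_\alpha+\epsilon z_\nu)\bigr)^l\,a_{\lambda,\nu}(x)
\]
has no polar hypersurface, and so it is holomorphic in $(x,\tau)$. Setting $\epsilon=0$ proves the analogue of \eqref{moment} for $L_\lambda$. Modular duality gives it for $\widetilde L_{\tau_0\lambda}$, and the claim follows.

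\emph{Step 3.} Suppose that some $b_\kappa$ is nonzero. Choose such a $\kappa$ dominant and of maximal norm, and put $r_\alpha=\kappa_\alpha/p_\alpha$ for $\alpha\in R_+$. On the line $\kappa+\R\alpha$, only the $r_\alpha+1$ points of $\Lambda$ between $\kappa$ and $s_\alpha\kappa$ can carry nonzero coefficients. Apply \eqref{moment} for $0\leq l\leq r_\alpha$ and invert a Vandermonde matrix. This shows that $b_\kappa$ has a pole of order at most $r_\alpha$ along $x_\alpha=0$, and hence along every hyperplane $n_\alpha x_\alpha\in\Z$.

By the multiplication formula for the sine, both $A_{\kappa/\tau_0}$ and $\widetilde A_\kappa$ are equal at $\tau_0$ to
\[
\mathcal A(x)=\prod_{\alpha\in R_+}\Bigl(\frac{\sin\pi n_\alpha(x_\alpha+g_\alpha)}{\sin\pi n_\alpha x_\alpha}\Bigr)^{r_\alpha}.
\]
By Lemma \ref{GKV}(i) and the bound on the pole orders, $b_\kappa/\mathcal A$ is entire. It is a rational function on a finite cover of $T$, hence a Laurent polynomial. It tends to zero as $\im x\to\infty$ along every regular ray, so it vanishes. This is a contradiction.
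\end{proof}

\section{Continuation to $|q|=1$}\label{seccont}

We first show that the poles of the individual terms of \eqref{Edef} cancel in finite groups. Then we prove the main theorem.

\subsection{Cancellation of poles}
For $j=(w,\nu,\mu)\in W_0\times Q_+^\vee\times Q_+$ put
\[
\xi_j=wy+\tau\nu+\mu,\qquad
f_j=\Delta(y)\,\mathbf c(wy)\,\Gamma_\nu(wy)\,\widetilde\Gamma_\mu(wy)\,\e(\la\xi_j,x\ra/\tau).
\]
If $\tau\notin\R$, and $\im x_\alpha$ and $\im(x_\alpha/\tau_\alpha)$ are large for all $\alpha\in R_+$, then
\begin{equation}\label{series}
\sum_jf_j=\e(-\la\rho,x\ra/\tau)\,\Delta(y)E(x,y).
\end{equation}

\begin{lem}\label{cancel}
Let $\mathcal Z\subset V_\C\times\mathcal G\times\C'$ be an irreducible hypersurface in the variables $(y,g,\tau)$ along which some $f_j$ has a pole. Call $j$ and $j'$ equivalent if $\xi_j=\xi_{j'}$ on $\mathcal Z$. Then each equivalence class is finite, and the sum of the $f_j$ over a class has no pole along $\mathcal Z$.
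\end{lem}
\begin{proof}
The classes are finite because $|\tau h(\nu)+h(\mu)|\to\infty$ for $\tau\in\C'$. If $\tau$ takes a non-real value on $\mathcal Z$, then $\mathcal Z$ is a hyperplane $y_\alpha=m+n\tau_\alpha$ by Remark \ref{Gpoles}. Otherwise $\mathcal Z=\{\tau=\tau_0\}$ with $\tau_0>0$, and $\tau_0$ is rational by \eqref{rec}.

\emph{First case: $y_\alpha=m+n\tau_\alpha$.} Take a point of $\mathcal Z$ with $\tau\notin\R$ which lies on no other such hyperplane, and at which inequivalent indices have different $\xi_j$. These points are dense in $\mathcal Z$. Replace $y$ by $y+z\alpha$ in \eqref{series} and take the coefficient of a negative power of $z$. By Remark \ref{Gpoles} this can be done termwise. By Proposition \ref{Eprop} we obtain
\[
\sum_{\text{classes }I}p_I(x)\,\e(\la\xi_I,x\ra/\tau)=0.
\]
Here the $p_I$ are polynomials of degree at most two, whose coefficients grow at most exponentially in $\|\xi_I\|$. Let $x\to\infty$ along a generic ray in the nonempty open cone $\im x_\alpha>0$, $\im(x_\alpha/\tau_\alpha)>0$ ($\alpha\in R_+$). The exponentials have distinct growth rates, which tend to $-\infty$ linearly in $\|\xi_I\|$. If some $p_I$ were nonzero, one term would dominate the sum of the others. So all $p_I$ vanish, as required.

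\emph{Second case: $\tau=\tau_0\in\Q_{>0}$.} Equivalent indices now have the same $w$. It suffices to show that for $\zeta\in\tau_0Q_+^\vee+Q_+$ and generic $y$,
\[
F_\zeta=\sum_{\tau_0\nu+\mu=\zeta}\Gamma_\nu(y)\widetilde\Gamma_\mu(y)\,\e(\la y+\rho+\tau\nu+\mu,x\ra/\tau)
\]
is regular at $\tau_0$. We use induction on $h(\zeta)$. The case $\zeta=0$ is trivial.

Choose $\lambda\neq0$ as in Proposition \ref{Frob}, and let $D=(L_\lambda-\widetilde L_{\tau_0\lambda})/(\tau-\tau_0)$. Expand its coefficients in power series. Give $\e(\la\nu,x\ra)$ the degree $\tau_0\nu$ and $\e(\la\mu,x\ra/\tau)$ the degree $\mu$, and write $D=\sum_\zeta D_\zeta$ accordingly. By Proposition \ref{Frob}, each $(\tau-\tau_0)D_\zeta$ vanishes at $\tau_0$. So $D_\zeta$ preserves the functions that are entire in $x$ and holomorphic in $\tau$ near $\tau_0$. By \eqref{const}, $D_0$ multiplies $\e(\la\xi+\rho,x\ra/\tau)$ by
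\[
\varepsilon_\tau(\xi)=\frac{m_\lambda(\xi)-m_\lambda(\tau_0\xi/\tau)}{\tau-\tau_0},\qquad\text{and}\qquad
\varepsilon_{\tau_0}(\xi)=\frac{2\pi i}{\tau_0}\sum_{\lambda'\in W_0\lambda}\la\lambda',\xi\ra\,\e(\la\lambda',\xi\ra).
\]
The formal eigenvalue equations for $\psi$ and $\widetilde\psi$ give
\[
(D_0-\varepsilon_\tau(y))F_\zeta=-\sum_{\zeta'\neq0}D_{\zeta'}F_{\zeta-\zeta'}.
\]
The right-hand side is regular at $\tau_0$ by induction.

Suppose that $F_\zeta$ has a pole at $\tau_0$. Its leading Laurent coefficient has the form $p(x)\e(\la y+\zeta+\rho,x\ra/\tau_0)$ with $p$ a nonzero polynomial. It is annihilated by the value of $D_0-\varepsilon_\tau(y)$ at $\tau_0$, which is a differential-difference operator with constant coefficients. The top degree part of $p$ then shows that $\varepsilon_{\tau_0}(y+\zeta)=\varepsilon_{\tau_0}(y)$. But $\la\lambda',\zeta\ra\in\Z$ for $\lambda'\in W_0\lambda$, so
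\[
\varepsilon_{\tau_0}(y+\zeta)-\varepsilon_{\tau_0}(y)=\frac{2\pi i}{\tau_0}\sum_{\lambda'\in W_0\lambda}\la\lambda',\zeta\ra\,\e(\la\lambda',y\ra).
\]
This is nonzero for generic $y$, since $W_0\lambda$ spans $V$ and $\zeta\neq0$. We have reached a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
{\bf(i)} The function $\Delta(x)\Delta(y)E(x,y)$ has a unique holomorphic extension to $V_\C\times V_\C\times\mathcal G\times\C'$.\\
{\bf(ii)} For every $(g,\tau)\in\mathcal G\times\C'$, the resulting meromorphic function $E$ on $V_\C^2$ is nonzero. It has the symmetries \eqref{sym} and solves the eigenvalue equations \eqref{eig}, hence also the same equations with $x$ and $y$ interchanged.\\
{\bf(iii)} Let $\tau>0$. Suppose that $\Delta(y)\neq0$ and that $y_\alpha\notin\Z_{\geq0}+\Z_{\geq0}\tau_\alpha$ for all $\alpha\in R$. For each $\epsilon>0$ there is a $\delta>0$ such that
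\[
E(x,y)=\sum_{w\in W_0}\e(\la wy+\rho,x\ra/\tau)\bigl(\mathbf c(wy)+O(e^{-\delta\|x\|})\bigr)
\]
as $x\to\infty$ in the cone $\im x_\alpha\geq\epsilon\|x\|$ $(\alpha\in R_+)$.
\end{thm}
\begin{proof}
Fix $(y_0,g_0,\tau_0)$ with $\tau_0>0$. Let $U$ be a product of small balls around this point, on which $|\tau/\tau_0-1|<1/100$.

\emph{Step 1: holomorphic truncations.} For $j=(w,\nu,\mu)$ put
\[
|j|=\tau_0h(\nu)+h(\mu),\qquad\ell_j=h(\xi_j)=h(wy)+\tau h(\nu)+h(\mu).
\]
For all but finitely many $j$ we have
\begin{equation}\label{sector}
\bigl|\ell_j/|j|-1\bigr|<1/50\quad\text{on }U.
\end{equation}
For large $n$ let
\[
\Pi_n(s)=\prod_\ell\bigl(1-s^3/\ell^3\bigr),
\]
where $\ell$ runs over the \emph{distinct} functions among the $\ell_j$ with $n<|j|\leq2n$. Since $h(\nu)$ and $h(\mu)$ are integers, there are only $O(n^2)$ factors. Hence $\Pi_n(s)\to1$, uniformly on $U$ and for bounded $s$.

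If $|j|\leq n$ and $j$ satisfies \eqref{sector}, then each quotient $u=\ell_j/\ell$ has $|u|\leq51/49$ and $|\arg u|\leq1/20$. Thus $|u|^3\leq2\cos(3\arg u)$, which means that $|1-u^3|\leq1$. It follows that $|\Pi_n(\ell_j)|\leq C$ on $U$, for all large $n$ and all $|j|\leq n$. Define
\[
E_n=\sum_{|j|\leq n}\Pi_n(\ell_j)f_j.
\]

We claim that $E_n$ is holomorphic on $V_\C\times U$ for large $n$. Let $\partial$ be the derivation in $x$ which multiplies $\e(\la\xi,x\ra/\tau)$ by $h(\xi)$. Then $\Pi_n(\ell_j)f_j=\Pi_n(\partial)f_j$, and this vanishes for $n<|j|\leq2n$. Let $\mathcal Z$ be as in Lemma \ref{cancel}, meeting $U$. By \eqref{sector}, a class containing an index with $|j|\leq n$ lies within $\{|j|\leq2n\}$. So $E_n$ is obtained by applying $\Pi_n(\partial)$ to a sum over finitely many complete classes. By Lemma \ref{cancel} it has no pole along $\mathcal Z$. This proves the claim.

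\emph{Step 2: a uniform bound.} Let $C_0$ be as in Lemma \ref{est}, for both the given and the dual data. Put
\[
M(x)=\sum_{j=(w,\nu,\mu)}C_0^{h(\nu)+h(\mu)}\sup_U|\e(\la\xi_j,x\ra/\tau)|.
\]
This is bounded on a small ball $X$ around $ix'$, if $x'\in V$ is deep enough in the dominant chamber. For $\tau\notin\R$, Lemma \ref{est}(i) gives
\[
\log|E_n|\leq\log M(x)+C+\log\max_w|\Delta(y)\mathbf c(wy)|+d\,\Theta(y,\tau)+d\,\Theta(y/\tau,1/\tau).
\]
The left-hand side is plurisubharmonic in $y$, so it is at most its mean over a ball of fixed small radius. The third term on the right has uniformly bounded mean. Indeed, on $U$ it is at most a constant plus finitely many terms $-\log|y_\alpha-m-m'\tau_\alpha|$. By Lemma \ref{est}(ii) we find, on a smaller neighborhood of $(y_0,g_0,\tau_0)$,
\[
\log|E_n|\leq\log M(x)+C/|\im\tau|.
\]
Apply Lemma \ref{Lev} to $E_n/M(x)$ as a function of $\tau-\tau_0$. We get a ball $U'$ around $(y_0,g_0,\tau_0)$ such that
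\begin{equation}\label{bound}
|E_n|\leq C\,M(x)\quad\text{on }U',
\end{equation}
with $C$ and $U'$ independent of $n$ and $x$.

\emph{Step 3: proof of} (i). By dominated convergence, $E_n$ tends to the sum \eqref{series} almost everywhere on $X\times U'$. By \eqref{bound} and Vitali's theorem, the convergence is locally uniform. Hence $\Delta(x)\Delta(y)E$ extends holomorphically to $X\times U'$. For $\tau\notin\R$ it is entire in $x$ by Proposition \ref{Eprop}. Lemma \ref{cross} extends it to $V_\C\times U'$. These local extensions agree on overlaps, since the non-real $\tau$ are dense.

\emph{Step 4: proof of} (iii). Let $(y_0,g_0,\tau_0)$ satisfy the hypotheses. For small $U$ the leading terms $f_{(w,0,0)}$ are then holomorphic on $V_\C\times U$. We may therefore omit them from $E_n$ and from $M(x)$, and repeat Step 2. Letting $n\to\infty$, we find that at $(y_0,g_0,\tau_0)$
\[
\Bigl|\e(-\la\rho,x\ra/\tau)\Delta(y)E-\sum_wf_{(w,0,0)}\Bigr|\leq C\,M'(x),
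\]
where $M'$ is the part of $M$ with $(\nu,\mu)\neq(0,0)$. If $U$ is small enough in terms of $\epsilon$, then for these indices and for $x$ in the given cone,
\[
\sup_U|\e(\la\xi_j,x\ra/\tau)|\leq|\e(\la wy_0,x\ra/\tau_0)|\,e^{-\delta(h(\nu)+h(\mu))\|x\|}
\]
for some $\delta>0$. Summing over $j$ gives (iii).

\emph{Step 5: proof of} (ii). The identities follow from Proposition \ref{Eprop} by analytic continuation. For generic $y$ all $\mathbf c(wy)$ are nonzero, and along a generic ray one of the plane waves dominates the others. So $E\neq0$, by (iii) if $\tau>0$ and by \eqref{series} if $\tau\notin\R$.
\end{proof}

\section{Solutions of BqKZ}\label{secKZ}

It remains to lift $E$ to a solution of BqKZ. We use the principle behind Cherednik's correspondence (cf. \cite{S1}): an invariant solution can be recovered from its image under $\chi_+$. What matters here is that the linear system which recovers it has a matrix independent of $\tau$.

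\begin{thm}\label{mainKZ}
For every $(g,\tau)\in\mathcal G\times\C'$ there is a unique $\mathbb W$-invariant meromorphic function $\mathbf E\colon V_\C^2\to H_0$ with $\chi_+\mathbf E=E$. In particular, for every $q\in\C^\times$ and all nonzero Hecke algebra parameters, BqKZ has a nonzero self-dual, $W_0\times W_0$-invariant meromorphic solution on $V_\C^2$.
\end{thm}
\begin{proof}
Let $F$ be $\mathbb W$-invariant. By \eqref{cocycle} we have $\eta(T_i)F=\widehat T_i^{-1}F$ and $\eta(\omega)F=\widehat\omega^{-1}F$, where the operators with a hat act on the variable $x$. They commute with $\eta$, so
\begin{equation}\label{lift}
\chi_+(\eta(T_w)F)=\widehat T_w^{-1}(\chi_+F),\qquad w\in W.
\end{equation}
Fix $g_0\in\mathcal G$. The principal series representation $\eta$ is irreducible for generic $y$. Hence there are $w_1,\dots,w_d\in W$ such that the functionals $\chi_+\circ\eta(T_{w_i})$ form a basis of $H_0^*$ for $g=g_0$ and generic $y$. These functionals do not depend on $x$ or $\tau$. Together with \eqref{lift}, this proves uniqueness.

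Define $\mathbf E$ by the linear equations
\[
\chi_+(\eta(T_{w_i})\mathbf E)=\widehat T_{w_i}^{-1}E,\qquad 1\leq i\leq d.
\]
By Theorem \ref{main}, $\mathbf E$ is meromorphic on $V_\C^2\times\mathcal G\times\C'$, and it can be specialized at $(g_0,\tau)$ for every $\tau\in\C'$. By analytic continuation, it suffices to verify $\mathbb W$-invariance and $\chi_+\mathbf E=E$ for generic imaginary parameters.

For such parameters, the translates $(1,w)\cdot\Phi$ ($w\in W_0$) are the columns of an invertible matrix solution of BqKZ \cite[Prop. 5.12]{vM}. So they form an $\mathbb F$-basis of the solutions on $V_\C^2$. The group $\mathbb W_0=\Z_2\ltimes(W_0\times W_0)$ preserves the solution space, and $\chi_+$ is $\mathbb W_0$-equivariant by \eqref{cocycle}. By Proposition \ref{HC}(iii), $\chi_+$ maps the solution space bijectively onto the $\mathbb F$-span of the $\varphi(w_0x,wy)$. The proof of Proposition \ref{Eprop} shows that $E(x,y)=E(w_0x,y)$ lies in this span. It is $\mathbb W_0$-invariant by \eqref{sym}, so its preimage is $\mathbb W$-invariant. By \eqref{lift} this preimage is $\mathbf E$.
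\end{proof}

Finally we show that the passage from $T\times T$ to $V_\C^2$ cannot be avoided.

\begin{prop}\label{nogo}
If $\tau>0$, then BqKZ has no nonzero meromorphic solution on $T\times T$.
\end{prop}
\begin{proof}
Fix $0\neq\lambda\in P^\vee$. As $\im x_\alpha\to-\infty$ ($\alpha\in R_+$), the matrix $C_{(\lambda,0)}(x,y)$ converges, uniformly in $\operatorname{Re}x$, to a matrix $C^0(y)$ with eigenvalues $\e(\la\lambda,wy-\rho\ra)$ ($w\in W_0$). This is \cite[Lemmas 4.1 and 5.1]{vM}, whose proofs apply to all $q$. Choose $y$ such that no eigenvalue has modulus one. Then there is a Hermitian form $\mathcal B$ on $H_0$, possibly indefinite, with $\mathcal B(C^0(y)u)-\mathcal B(u)\geq2\|u\|^2$. Hence
\[
\mathcal B(C_{(\lambda,0)}(x,y)u)-\mathcal B(u)\geq\|u\|^2
\]
on a nonempty open set of $(x,y)$ which is stable under real translations of $x$.

Let $F\neq0$ be a solution on $T\times T$. Pick a point of this set at which $F$ is holomorphic and nonzero. By \eqref{BqKZ}, the sequence $b_n=\mathcal B(F(x+n\tau\lambda,y))$ is nondecreasing, and $b_1>b_0$. But $n\tau\lambda$ returns arbitrarily close to $0$ in the compact group $V/Q$. So a subsequence of $(b_n)$ tends to $b_0$, a contradiction.
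\end{proof}

\begin{rema}
For $\tau>0$ and $x,y\in iV$, equations \eqref{eig} are the joint eigenvalue problem of the hyperbolic relativistic Calogero-Moser system of $R$. Theorem \ref{main}(iii) shows that the asymptotic coefficients of $E$ factorize over the positive roots. We have not addressed the unitarity of the integral transform with kernel $E$, nor the identification of $E$ with the integrals of \cite{HR} in type $A$. As in \cite{vM}, only the twisted reduced affine root systems are treated here.
\end{rema}

\end{document}
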